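# Sharp Kullback–Leibler oracle inequalities for clustering and variable selection with categorical data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider density estimation by mixtures of multinomial distributions when the number $K$ of components and the set $S$ of clustering variables are unknown. Bontemps and Toussile bounded the Hellinger risk of penalized maximum likelihood by a multiple of the Kullback–Leibler bias plus $D\ln(nL)/n$, where $D$ is the dimension, $L$ the number of variables and $n$ the sample size. We construct an estimator that satisfies an oracle inequality for the Kullback–Leibler risk itself, with leading constant one, explicit constants and no assumption on the true distribution. The factor $\ln(nL)$ is replaced by at most $1+\ln\min\{|S|,\ln(e+n)\}$. A minimax lower bound shows that our remainder is optimal for every $n\ge D$, when the clustering variables have a common number $A$ of categories and $K\le A^{\lfloor |S|/2\rfloor}$. We also prove a Kullback–Leibler oracle inequality for penalized maximum likelihood, with leading constant $1+\eta$ and a penalty of order $D/n$ up to logarithms.

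## 1. Introduction

This article is concerned with the risk of estimators based on latent class models. The population is divided into $K$ clusters, within which $L$ categorical variables are independent. Only the variables in a subset $S$ have distributions that depend on the cluster.

Bontemps and Toussile (2013) select $(K,S)$ by penalized maximum likelihood. Their main theorem has the Hellinger risk on its left side and the larger Kullback–Leibler divergence on its right side. Its constants are unspecified, and its penalty is of BIC type. They leave open the problem of an oracle inequality for the Kullback–Leibler risk with explicit constants. The usual comparison of the two losses (Birgé and Massart, 1998, Lemma 5) costs a factor of order $L\ln(1/\varepsilon)$, where $\varepsilon$ is a lower bound imposed on the category frequencies.

Several other works bear on this problem. Derman and Le Pennec (2017) apply penalized likelihood to categorical vectors of different lengths, and Tang et al. (2026) study latent class models under the Frobenius and $\ell_1$ losses. For the Kullback–Leibler risk, the progressive mixture rule (Barron, 1987; Yang, 2000; Catoni, 2004) gives leading constant one, with a remainder of order $D\ln n/n$. Grünwald and Kotłowski (2011) asked when such a logarithm can be removed. Mourtada and Gaïffas (2022) remove it under misspecification in multinomial, Gaussian and logistic models. Compton et al. (2026) remove it for well-specified mixtures of *known* densities, by localizing in Hellinger distance before aggregating. These results do not cover latent class models, whose components are unknown.

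We determine the optimal remainder. It contains an iterated logarithm, which is reminiscent of the behavior of the likelihood ratio in normal mixtures (Hartigan, 1985). The estimator attaining it is an aggregate and is not computationally practical. We therefore also bound the Kullback–Leibler risk of the penalized maximum likelihood estimator, by a separate argument that loses logarithmic factors.

Section 2 describes the models and recalls two known results. Section 3 states our theorems and gives the main steps of the upper bounds. The Appendices contain the technical proofs and the lower bound.

## 2. Models and methods

### 2.1. Framework

We observe independent copies $X_1,\dots,X_n$ of $X=(X^l)_{1\le l\le L}$, whose distribution $P_0$ is arbitrary. Integers $A_l\ge2$ are given, and there are two settings.

1. In Case 1, $X^l\in\{1,\dots,A_l\}$. We set $\nu=1$.
2. In Case 2 (genotypic data), $X^l$ is an unordered pair of such values, possibly equal. We set $\nu=2$.

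A probability vector $\alpha$ on $\{1,\dots,A_l\}$ defines a law $[\alpha]$ for $X^l$: draw $\nu$ independent values from $\alpha$ and forget their order. The model $\mathcal M_{(K,S)}$ consists of all distributions
$$
\Big(\sum_{k=1}^K\pi_k\bigotimes_{l\in S}[\alpha_{kl}]\Big)\otimes\bigotimes_{l\notin S}[\beta_l],
$$
where $\pi$, $\alpha_{kl}$ and $\beta_l$ are probability vectors. The index $m=(K,S)$ ranges over the collection $\mathcal C$ formed by $(1,\emptyset)$ and all pairs with $K\ge2$ and $S\ne\emptyset$. Set
$$
a_S=\sum_{l\in S}(A_l-1),\qquad d_m=K-1+Ka_S,\qquad D_m=d_m+\sum_{l\notin S}(A_l-1).
$$
Thus $D_m$ is the number of free parameters, of which $d_m$ describe the mixture.

We identify distributions with their mass functions. We write $h^2(p,q)=\sum_x(\sqrt{p(x)}-\sqrt{q(x)})^2$ and $\mathrm{KL}(p,\mathcal M)=\inf_{q\in\mathcal M}\mathrm{KL}(p,q)$. Recall that $h^2\le\mathrm{KL}\le\chi^2$. The letter $C$ denotes absolute constants.

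### 2.2. Penalized maximum likelihood

Let $0<\varepsilon\le1/\max_lA_l$, and let $\mathcal M^\varepsilon_m$ be the part of $\mathcal M_m$ where all entries of $\alpha$ and $\beta$ are at least $\varepsilon$. Let $\widehat P_m$ minimize $\gamma_n(p)=-n^{-1}\sum_i\ln p(X_i)$ over $\mathcal M^\varepsilon_m$, up to an error $\rho\ge0$. Let $\widehat m$ minimize $\gamma_n(\widehat P_m)+\mathrm{pen}(m)$ over the models with $K\le n$, and put
$$
\mathcal R=\inf_{m:\,K\le n}\big\{\mathrm{KL}(P_0,\mathcal M^\varepsilon_m)+\mathrm{pen}(m)\big\}+\rho .
$$
Theorem 1 of Bontemps and Toussile (2013) assumes $4\sqrt{L\max_lA_l}\le2^{\nu L+1}-1$ and a penalty of order at least $D_m\ln(2nL)/n$. Its conclusion is
$$
\mathrm E\,h^2(P_0,\widehat P_{\widehat m})\le C\big(\mathcal R+(3/4)^L/n\big).\tag{1}
$$

### 2.3. Aggregation

Let $(q_i)$ be a countable family of distributions, with weights satisfying $\sum_ie^{-x_i}\le1$. From $N\ge0$ observations, the progressive mixture rule (Yang, 2000; Catoni, 2004) produces an estimator $\bar q$ such that, for every $P_0$,
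$$
\mathrm E\,\mathrm{KL}(P_0,\bar q)\le\inf_i\Big\{\mathrm{KL}(P_0,q_i)+\frac{x_i}{N+1}\Big\}.\tag{2}
$$
We will combine (2) with Lemma 2 of Bontemps and Toussile (2013), which states that $\sum_{m\in\mathcal C}2^{-D_m}\le(3/4)^L$.

## 3. New estimators and non-asymptotic risk bounds

### 3.1. Main results

Define
$$
\Lambda_n(S)=\ln\min\Big\{|S|,\ \ln\Big(e+\frac n{a_S}\Big)\Big\},\qquad
\Delta_n(m)=\nu\,\frac{520\,D_m+36\,d_m\Lambda_n(S)}{n},
$$
with $\Lambda_n(\emptyset)=0$.

**Theorem 1.** *In both cases and for every $n\ge1$, there is an estimator $\widetilde P$ such that, for every $P_0$,*
$$
\mathrm E\,\mathrm{KL}(P_0,\widetilde P)\le\inf_{m\in\mathcal C}\big\{\mathrm{KL}(P_0,\mathcal M_m)+\Delta_n(m)\big\}.
$$

The order of the remainder cannot be improved, even when the true model is known.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $m=(1,\emptyset)$, or let $m=(K,S)$ with $A_l=A$ for all $l\in S$ and $2\le K\le A^{\lfloor|S|/2\rfloor}$. In both cases and for every $n\ge D_m$,*
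$$
\inf_{\widehat P}\ \sup_{P_0\in\mathcal M_m}\mathrm E\,\mathrm{KL}(P_0,\widehat P)\ge c\,\Delta_n(m),
$$
*where the infimum is over all estimators.*

The third result concerns the estimator of Section 2.2.

**Theorem 3.** *Let $b=\ln(2nL/\varepsilon)$. There are absolute constants $\kappa$ and $C$ such that, in both cases and for every $P_0$:*

*(i) if $0<\eta\le1$ and $\mathrm{pen}(m)\ge\kappa\eta^{-3}b^4D_m/n$ for all $m$, then $\mathrm E\,\mathrm{KL}(P_0,\widehat P_{\widehat m})\le(1+\eta)\mathcal R$;*

*(ii) if $\mathrm{pen}(m)\ge\kappa bD_m/n$ for all $m$, then $\mathrm E\,\mathrm{KL}(P_0,\widehat P_{\widehat m})\le Cb^3\mathcal R$.*

These statements call for a few comments.

- Compared with (1), Theorem 1 has a larger loss, leading constant one and a remainder of smaller order. It requires neither a threshold $\varepsilon$ nor a condition linking $L$ to the $A_l$.
- For fixed $L$, the remainder has the AIC order $D_m/n$. By Theorem 2, no estimator attains this order with a constant independent of $L$.
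- Some restriction on $K$ is necessary in Theorem 2, since the model stops growing when $K$ is large enough.
- When $1/\varepsilon$ is polynomial in $nL$, the penalty in Theorem 3(ii) has the same order as in (1). The cost of passing to the Kullback–Leibler risk is then polylogarithmic in $nL$ instead of linear in $L$.

Theorem 1 also yields a selection rule satisfying an inequality of the form (1) with the smaller remainder.

**Corollary 1.** *Let $(\check m,\check P)$ minimize $h^2(\widetilde P,p)+\Delta_n(m)$ over $m\in\mathcal C$ and $p\in\mathcal M_m$. Then*
$$
\mathrm E\big[h^2(P_0,\check P)+2\Delta_n(\check m)\big]\le10\inf_{m\in\mathcal C}\big\{\mathrm{KL}(P_0,\mathcal M_m)+\Delta_n(m)\big\}.
$$

*Proof.* A minimizer exists because the models are compact and $\Delta_n(m)\to\infty$ with $K$. For $p\in\mathcal M_m$, two triangle inequalities bound the bracket by $6h^2(P_0,\widetilde P)+4h^2(P_0,p)+2\Delta_n(m)$. Apply Theorem 1. ∎

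### 3.2. A general tool for nearly polynomial models

Let $\mathcal M=\{p_\theta:\theta\in\Theta\}$ be a family of distributions on a finite set $\mathcal X$, where $\Theta\subset\mathbb R^d$ is compact and nonempty, and $d\ge1$. For an integer $r\ge1$, consider the following property.

**(P$_{r,n}$)** There is a finite decomposition $p_\theta=\sum_{i\ge1}g_{i,\theta}$ such that each $\theta\mapsto g_{i,\theta}(x)$ is a polynomial of degree at most $ir$, and $\|g_{i,\theta}\|_1\le4^{-i}d/n$ for all $i\ge2$ and $\theta\in\Theta$.

**Theorem 4.** *Under (P$_{r,n}$), there is an estimator $\bar p$ based on $n$ observations such that, for every $P_0$,*
$$
\mathrm E\,\mathrm{KL}(P_0,\bar p)\le\mathrm{KL}(P_0,\mathcal M)+\frac{18\,d\,(10+\ln r)}{n}.
$$

The construction uses a tilted form of the normalized maximum likelihood of Shtarkov (1987). As in Compton et al. (2026), the Hellinger distance serves to localize the model. We average predictions with increasing weights, a device that removes a similar logarithm in stochastic optimization (Lacoste-Julien, Schmidt and Bach, 2012).

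Fix $1\le N\le n$ and a center $c\in\mathcal M$. For $y\in\mathcal X^N$, write $p^N(y)=\prod_ip(y_i)$, and let $c_y$ maximize $p^N(y)e^{-Nh^2(p,c)/8}$ over $p\in\mathcal M$. Define a distribution on $\mathcal X^N$ by
$$
Q_{N,c}(y)=\frac1{Z_{N,c}}\max_{p\in\mathcal M}\ p^N(y)\exp\Big\{\frac N2h^2(p,c_y)-\frac N8h^2(p,c)\Big\}.\tag{3}
$$
The normalizing constant is bounded in Appendix A.

**Proposition 1.** *Under (P$_{r,n}$), we have $\ln Z_{N,c}\le\Gamma-1/4$, where $\Gamma=3d(10+\ln r)$.*

*Proof of Theorem 4.* Let $J$ be the largest integer with $2^J-1\le n$. Take disjoint blocks of observations $Y_0,\dots,Y_{J-1}$ of sizes $N_j=2^j$. Start from any $c_0\in\mathcal M$. Set $Q_j=Q_{N_j,c_j}$, and let $c_{j+1}$ be the maximizer associated with the center $c_j$ and the block $Y_j$.

By (3), for every $p\in\mathcal M$,
$$
N_j\ln\frac{p^{N_j}(Y_j)}{Q_j(Y_j)}\le N_j\Big(\Gamma-\frac14\Big)+\frac{N_j^2}8h^2(p,c_j)-\frac{N_{j+1}^2}8h^2(p,c_{j+1}).
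$$
The Hellinger terms telescope and $h^2\le2$, so the sum over $j$ is at most $(2^J-1)\Gamma$.

Define $\bar p$ as the following convex combination of conditional laws:
$$
\bar p=\frac3{4^J-1}\sum_{j<J}N_j\sum_{i=1}^{N_j}Q_j(\,\cdot\mid Y_{j,1},\dots,Y_{j,i-1}).
$$
Suppose that $\mathrm{KL}(P_0,p)<\infty$. Then $Q_j(Y_j)>0$ almost surely. Since $Q_j$ depends only on earlier blocks, convexity and the chain rule give
$$
\mathrm E\,\mathrm{KL}(P_0,\bar p)-\mathrm{KL}(P_0,p)\le\frac3{4^J-1}\sum_{j<J}N_j\,\mathrm E\ln\frac{p^{N_j}(Y_j)}{Q_j(Y_j)}\le\frac{3\Gamma}{2^J+1}\le\frac{6\Gamma}n.\qquad∎
$$

### 3.3. Proof of Theorem 1

We first treat Case 1. The mixture part of $\mathcal M_m$ has degree $|S|+1$, so Theorem 4 alone would give the factor $\ln|S|$. To reach the iterated logarithm, we use small subsets of the sample to locate each component. The idea of replacing the center of a cluster by that of a subsample is taken from Inaba, Katoh and Imai (1994).

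Split the sample into three parts, of sizes $n_1=n_3=\lfloor n/4\rfloor$ and $n_2=n-2n_1\ge n/2$. For $I\subset\{1,\dots,n_1\}$, define the Laplace estimator
$$
u^I_l(j)=\frac{1+\#\{i\in I:X^l_i=j\}}{|I|+A_l}.
$$
Fix $m=(K,S)$ with $K\ge2$, and set
$$
R=\ln(e+n/a_S),\qquad s=\lfloor a_S/R\rfloor .
$$
Let $\mathbf I=(I_1,\dots,I_K)$ be a tuple of subsets of $\{1,\dots,n_1\}$, each of size at most $s$. The *local model* $\mathcal M_{m,\mathbf I}\subset\mathcal M_m$ is defined by the constraints
$$
\sum_{l\in S}h^2(\alpha_{kl},u_l^{I_k})\le R\quad(1\le k\le K),\qquad\beta_l=u_l^{\{1,\dots,n_1\}}\quad(l\notin S).
$$
It has $d_m$ free parameters. There are at most $e^{Rs}(1+e^{-R})^n\le e^{2a_S}$ subsets of size at most $s$, and hence at most $e^{2D_m}$ local models. For $m=(1,\emptyset)$ there is a single local model, reduced to the product of the Laplace estimators.

The next two results are proved in Appendix B.

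**Proposition 2.** *For $K\ge2$, each local model satisfies (P$_{r,n_2}$) with $d=d_m$ and some $r\le25\min\{|S|,R\}$.*

**Proposition 3.** *For every $m\in\mathcal C$ and every $P_0$,*
$$
\mathrm E\min_{\mathbf I}\mathrm{KL}(P_0,\mathcal M_{m,\mathbf I})\le\mathrm{KL}(P_0,\mathcal M_m)+\frac{D_m}{n_1+1}.
$$

On the second part of the sample, apply Theorem 4 to every local model with $K\ge2$. For $m=(1,\emptyset)$, keep the single available distribution. On the third part, aggregate all these estimators by (2), with weights $x_{m,\mathbf I}=(2+\ln2)D_m$. Call the result $\widetilde P$. By successive conditioning, for every $m$,
$$
\begin{aligned}
n\big[\mathrm E\,\mathrm{KL}(P_0,\widetilde P)-\mathrm{KL}(P_0,\mathcal M_m)\big]
&\le4D_m+36d_m\big(10+\ln25+\Lambda_n(S)\big)+4(2+\ln2)D_m\\
&\le491D_m+36d_m\Lambda_n(S).
\end{aligned}
$$

In Case 2, order each pair uniformly at random. This operation preserves Kullback–Leibler divergences. It maps $\mathcal M_m$ into a Case 1 model on $2L$ variables, for which $D_m$ and $d_m$ are at most doubled and $\Lambda_n(S)$ increases by at most $\ln2$. Apply the Case 1 estimator, forget the order in its output, and average over the random orderings. Neither of the last two steps increases the risk. Since $2\cdot491+72\ln2\le1040$, the theorem follows. ∎

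### 3.4. Proof of Theorem 3

Write $\ell_p=\ln(P_0/p)$. Let $P_0f$ and $P_nf$ denote the true and empirical means of a function $f$. The following result is proved in Appendix C.

**Proposition 4.** *Let $\widehat m$, with at most $n$ components, and $\widehat p\in\mathcal M^\varepsilon_{\widehat m}$ be arbitrary functions of the sample. Set $\bar D=\mathrm ED_{\widehat m}$. There is an absolute constant $C_0$ such that, for $0<\eta\le1/62$,*
$$
\mathrm EP_n\ell_{\widehat p}\ge-\frac{C_0b\bar D}n
\qquad\text{and}\qquad
(1-31\eta)\,\mathrm E\,\mathrm{KL}(P_0,\widehat p)\le\mathrm EP_n\ell_{\widehat p}+\frac{C_0b^4\bar D}{\eta^3n}.
$$

For $\widehat p=\widehat P_{\widehat m}$, the definition of the estimator gives $\mathrm EP_n\ell_{\widehat p}+\mathrm E\,\mathrm{pen}(\widehat m)\le\mathcal R$. Part (i) follows from the second inequality, applied with $\eta/62$ in place of $\eta$.

For part (ii), take $\kappa\ge2C_0$. The first inequality gives $C_0b\bar D/n\le\mathcal R$. We also have $\mathrm EP_n\ell_{\widehat p}\le\mathcal R$. The second inequality, with $\eta=1/62$, completes the proof. ∎

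## 4. Conclusion

Latent class models with variable selection admit a Kullback–Leibler oracle inequality with leading constant one. Under the conditions of Theorem 2, the best possible remainder has order $(D_m+d_m\Lambda_n(S))/n$. Up to a constant, neither misspecification nor ignorance of $(K,S)$ adds to this cost.

Two points are not settled here. The lower bound assumes that the clustering variables have the same number of categories. For penalized maximum likelihood, we do not claim that the powers of $b$ in Theorem 3 are optimal.

## Appendix A. The normalizing constant

Auxiliary notation is local to each appendix. We control suprema through the dimension of spaces of polynomials, in the spirit of Barvinok (2002). The first lemma is a form of Auerbach's lemma.

**Lemma 1.** *Let $E$ be a vector space of continuous real functions on a nonempty compact set $B$, with $\dim E\le M$. There are $b_1,\dots,b_M\in B$ such that $\sup_B|f|\le\sum_i|f(b_i)|$ for all $f\in E$.*

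*Proof.* Take a basis $(f_j)$ of $E$, and choose $\dim E$ points maximizing $|\det(f_j(b_i))|$. By Cramer's rule, the associated Lagrange basis is bounded by one on $B$. ∎

**Lemma 2.** *For distributions $p,c$ and $z\in\mathbb C$ with $|z|=2$, we have $\|c+z(p-c)\|_1\le1+12h^2(p,c)$.*

*Proof.* Let $v=\sqrt p-\sqrt c$, so that $\|v\|_2^2=h^2$ and $2\langle\sqrt c,v\rangle=-h^2$. Then
$$
c+z(p-c)=(\sqrt c+zv)^2+(z-z^2)v^2 .
$$
The first term has norm $1+(4-\operatorname{Re}z)h^2\le1+6h^2$. The second has norm at most $6h^2$. ∎

**Lemma 3.** *Assume (P$_{r,n}$), and let $N\le n$, $c\in\mathcal M$ and $T\ge d$. Set $B_T=\{\theta:Nh^2(p_\theta,c)\le T\}$ and $V=(2881r)^d$. Then*
$$
\Sigma(T):=\sum_{y\in\mathcal X^N}\ \sup_{\theta,\theta'\in B_T}e^{Nh^2(p_\theta,p_{\theta'})/2}\sqrt{p_\theta^N(y)\,p_{\theta'}^N(y)}\ \le\ 7V^3e^{T/32}.
$$

*Proof.* For $\theta\in B_T$, put
$$
p_{\theta,z}=(1-z)c+\sum_{i\ge1}z^ig_{i,\theta}=c+z(p_\theta-c)+\sum_{i\ge2}(z^i-z)g_{i,\theta}.
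$$
For $|z|=2$, Lemma 2 gives $\|p_{\theta,z}\|_1\le1+12T/N+d/n$, and so $\|p_{\theta,z}\|_1^N\le e^{13T}$. Expand
$$
\prod_{i\le N}p_{\theta,z}(y_i)=\sum_{j\ge0}z^jG_{j,\theta}(y).
$$
Then $p_\theta^N=\sum_jG_{j,\theta}$, and Cauchy's formula gives $\|G_{j,\theta}\|_1\le2^{-j}e^{13T}$.

Each $G_{j,\theta}(y)$ is a polynomial in $\theta$ of degree at most $jr$. These polynomials form a space of dimension
$$
M_j=\binom{jr+d}d\le(1+x)^{jr}(1+1/x)^d\le Ve^{j/2880},
$$
where we took $x=1/(2880r)$. The points in Lemma 1 do not depend on $y$. Therefore
$$
\sum_y\sup_{B_T}|G_{j,\theta}(y)|\le M_j2^{-j}e^{13T}\le Ve^{13T-2j/3}.
$$

Let $t=\lfloor45T\rfloor$, and define
$$
F_\theta=\sum_{j\le t}G_{j,\theta},\qquad W=\sum_{j\ge0}\sup_{B_T}|G_{j,\theta}|,\qquad W'=\sum_{j>t}\sup_{B_T}|G_{j,\theta}|.
$$
Summing geometric series gives $\|W\|_1\le2.1Ve^{13T}$ and $\|W'\|_1\le2.1Ve^{-17T}$. Moreover $|p_\theta^Np_{\theta'}^N-F_\theta F_{\theta'}|\le2WW'$.

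The weight $\omega=e^{Nh^2(p_\theta,p_{\theta'})/2}$ is at most $e^{2T}$ on $B_T^2$. Hence
$$
\Big|\omega\sqrt{p_\theta^Np_{\theta'}^N}-\omega\sqrt{|F_\theta F_{\theta'}|}\Big|\le H:=e^{2T}\sqrt{2WW'},
$$
and $\|H\|_1\le3V$ by the Cauchy–Schwarz inequality. For a fixed pair $(\theta,\theta')$,
$$
\omega\sum_y\sqrt{p_\theta^Np_{\theta'}^N}=\omega\big(1-h^2(p_\theta,p_{\theta'})/2\big)^N\le1,
$$
so $\omega\sum_y\sqrt{|F_\theta F_{\theta'}|}\le1+3V$.

As $y$ varies, the functions $(\theta,\theta')\mapsto\omega^2F_\theta(y)F_{\theta'}(y)$ stay in a space of dimension at most $M_t^2$. Lemma 1 and the subadditivity of the square root give
$$
\Sigma(T)\le M_t^2(1+3V)+3V\le7V^3e^{T/32}.\qquad∎
$$

*Proof of Proposition 1.* By the definition of $c_y$, every $p\in\mathcal M$ satisfies
$$
p^N(y)e^{-Nh^2(p,c)/8}\le\sqrt{p^N(y)\,c_y^N(y)}\;e^{-N[h^2(p,c)+h^2(c_y,c)]/16}.
$$
Let $i\ge1$ be the least integer such that $Nh^2(p,c)$ and $Nh^2(c_y,c)$ are both at most $id$. The last exponential is then at most $e^{-(i-1)d/16}$. Thus
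$$
Z_{N,c}\le\sum_{i\ge1}e^{-(i-1)d/16}\,\Sigma(id)\le\frac{7V^3e^{d/32}}{1-e^{-d/32}}\le231\,V^3e^{d/32}.
$$
It follows that $\ln Z_{N,c}\le d(29.4+3\ln r)\le\Gamma-1/4$. ∎

## Appendix B. The local models

*Proof of Proposition 2.* Since $\beta$ is fixed, the local model is polynomial of degree $|S|+1$, so this value of $r$ is admissible. It remains to show that $r=\lceil5+13R/\ln2\rceil\le25R$ is admissible too.

Let $H_{j,\theta}$ be the coefficient of $z^j$ in
$$
\Big(\sum_k\pi_k\bigotimes_{l\in S}\big(u_l^{I_k}+z(\alpha_{kl}-u_l^{I_k})\big)\Big)\otimes\bigotimes_{l\notin S}\beta_l .
$$
It has degree at most $j+1$ in $\theta=(\pi,\alpha)$. Lemma 2 and Cauchy's formula give $\|H_{j,\theta}\|_1\le2^{-j}e^{12R}$.

Put $g_{i,\theta}=\sum_{(i-1)r\le j<ir}H_{j,\theta}$, which has degree at most $ir$. Since $2^r\ge32e^{13R}$, we have for $i\ge2$
$$
\|g_{i,\theta}\|_1\le2e^{12R}2^{-(i-1)r}\le4^{-i}e^{-R}\le4^{-i}a_S/n\le4^{-i}d_m/n_2.\qquad∎
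$$

*Proof of Proposition 3.* If $Y$ is binomial with parameters $(N,p)$, then $p\,\mathrm E(1+Y)^{-1}\le1/(N+1)$. Using $\mathrm{KL}\le\chi^2$, we recover the classical bound $(A-1)/(N+1)$ on the Kullback–Leibler risk of the Laplace estimator with $N$ observations and $A$ categories. This settles the case $m=(1,\emptyset)$.

Let $K\ge2$, and let $p\in\mathcal M_m$ satisfy $\mathrm{KL}(P_0,p)<\infty$. For the purposes of the proof, attach to each $X_i$ a label $Z_i$, drawn from the posterior law of the cluster given $X_i$ under $p$. The pairs $(X_i,Z_i)$ are independent, with a common law $\bar P$.

Write $\bar P_\theta$ for the joint law of the observation and its cluster under the parameter $\theta=(\pi,\alpha,\beta)$. For the parameter of $p$, we have $\mathrm{KL}(\bar P,\bar P_\theta)=\mathrm{KL}(P_0,p)$. Define $\theta^*$ by letting $\pi^*$, $\alpha^*_{kl}$ and $\beta_l^*$ be the laws under $\bar P$ of $Z$, of $X^l$ given $Z=k$, and of $X^l$. For every $\theta$,
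$$
\mathrm{KL}(\bar P,\bar P_\theta)=\mathrm{KL}(\bar P,\bar P_{\theta^*})+\mathrm{KL}(\pi^*,\pi)+\sum_k\pi_k^*\sum_{l\in S}\mathrm{KL}(\alpha^*_{kl},\alpha_{kl})+\sum_{l\notin S}\mathrm{KL}(\beta_l^*,\beta_l).
$$
In particular, $\mathrm{KL}(\bar P,\bar P_{\theta^*})\le\mathrm{KL}(P_0,p)$.

Let $J_k=\{i\le n_1:Z_i=k\}$. Define $\widehat\theta$ by $\widehat\alpha_{kl}=u_l^{J_k}$ and by the Laplace estimators of $\pi^*$ and $\beta_l^*$. We have $\pi_k^*\,\mathrm E(1+|J_k|)^{-1}\le1/(n_1+1)$. Conditioning on the labels for the terms in $\alpha$, we obtain
$$
\mathrm E\,\mathrm{KL}(P_0,p_{\widehat\theta})\le\mathrm E\,\mathrm{KL}(\bar P,\bar P_{\widehat\theta})\le\mathrm{KL}(P_0,p)+\frac{D_m}{n_1+1}.
$$

It suffices to show that $p_{\widehat\theta}$ always belongs to some local model. If $|J_k|\le s$, take $I_k=J_k$. Otherwise, let $N=|J_k|$ and draw a subset $I\subset J_k$ of size $s$ uniformly at random. Fix $l\in S$, and let $N_j$ and $Y_j$ be the counts of category $j$ in $J_k$ and in $I$. Vandermonde's identity gives
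$$
\mathrm E_I\frac1{1+Y_j}\le\frac{\binom{N+1}{s+1}}{(N_j+1)\binom Ns}=\frac{N+1}{(N_j+1)(s+1)}.
$$
Consequently,
$$
1+\mathrm E_I\,\chi^2(u_l^{J_k},u_l^I)=\sum_j\Big(\frac{N_j+1}{N+A_l}\Big)^2\,\mathrm E_I\frac{s+A_l}{1+Y_j}\le\frac{s+A_l}{s+1}.
$$
Thus $\mathrm E_I\sum_{l\in S}h^2(u_l^{J_k},u_l^I)\le a_S/(s+1)\le R$, and a suitable $I_k$ exists. ∎

## Appendix C. From the empirical contrast to the Kullback–Leibler risk

We prove Proposition 4. All functions are considered on the support of $P_0$.

The loss $\ell_p$ can be of order $L\ln(1/\varepsilon)$, which makes a direct union bound too costly. We show instead that the event $\{\ell_p>t\}$ is approximately determined by the parameters of a fraction of the variables, this fraction being proportional to $1/t$. The subsampling is adapted from the margin bounds of Schapire et al. (1998).

**Two elementary inequalities.** Suppose that $\lambda>0$, $\sum_ie^{-w_i}\le1$ and $\ln P_0e^{-\lambda f_i}\le-\lambda z_i$ for all $i$. Then $\sum_i\exp\{n\lambda(z_i-P_nf_i)-w_i\}$ has mean at most one. By Jensen's inequality, every random index $\hat\imath$ satisfies
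$$
\mathrm E\,[z_{\hat\imath}-P_nf_{\hat\imath}]\le\frac{\mathrm Ew_{\hat\imath}}{\lambda n}.\tag{4}
$$

Next, let $\phi(u)=e^u-1-u$. If $M\ge1$, $\xi\le M$ and $|\lambda|\le1/M$, then
$$
\phi(\lambda\xi)\le3M\lambda^2\phi(-\xi).\tag{5}
$$
For $\xi\le0$, this follows from the power series. For $\xi\ge0$, use $\phi(\lambda\xi)\le\lambda^2\xi^2$ and $\phi(-\xi)\ge\xi^2/(2+\xi)$. Note also that $P_0\phi(-\ell_p)\le\mathrm{KL}(P_0,p)$.

**Step 1: discretization.** Raise each $\pi_k$ to at least $\varepsilon^{2L}/n^2$. Round the logarithm of every entry of $\pi,\alpha,\beta$ down to a multiple of $1/(nL)$, and renormalize. Since $p\ge\varepsilon^{2L}$ and $K\le n$, this changes $\ln p$ by at most $C/n$ uniformly. We may therefore assume that $\widehat p$ has been rounded.

A rounded element of model $m$, together with $m$, is described by at most $CD_m$ integers, each in a range of size $e^{Cb}$. Thus (4) applies with weights $w\le CbD_m$. Taking $f=\ell_p$, $\lambda=1$ and $z=0$ gives the first claim of the proposition.

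Set $B=4b$ and $T=48b^2/\eta^2$. Write $\ell=\ell_p$, where $p=\widehat p$ in expectations over the sample.

**Step 2: losses below $T$.** For $\lambda=\eta/(3T)$, inequality (5) gives
$$
\ln P_0e^{-\lambda(\ell\wedge T)}\le-\lambda\big[P_0(\ell\wedge T)-\eta\,\mathrm{KL}(P_0,p)\big].
$$
Hence, by (4),
$$
\mathrm E\,(P_0-P_n)(\ell\wedge T)\le\eta\,\mathrm E\,\mathrm{KL}(P_0,\widehat p)+\frac{Cb^3\bar D}{\eta^3n}.\tag{6}
$$

**Step 3: comparison with sums of nonnegative terms.** Fix a rounded $p$, and let $p_{kl}\ge e^{-B}$ be the law of $X^l$ in its $k$th component. Define
$$
\xi_{kl}(x)=\ln\frac{P_0(x^l\mid x^1,\dots,x^{l-1})}{p_{kl}(x^l)},\qquad
v_{kl}(x)=\mathrm{KL}\big(P_0(\cdot\mid x^1,\dots,x^{l-1}),p_{kl}\big).
$$
Then $\xi_{kl}\le B$ and $0\le v_{kl}\le B$. Set
$$
\ell_k=\sum_l\xi_{kl},\qquad V_k=\sum_lv_{kl},\qquad c_k=\ln\frac{\max_j\pi_j}{\pi_k},\qquad U=\min_k(c_k+V_k).
$$

Let $\lambda_0=\eta/(3B)$. Applying (5) conditionally, one variable at a time, gives
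$$
P_0\exp\big\{\lambda_0[\pm(\ell_k-V_k)-\eta V_k]\big\}\le1.
$$
Thus the function $\zeta=\big(\max_k[|\ell_k-V_k|-\eta V_k]-\eta T/2\big)_+$ satisfies $P_0e^{\lambda_0\zeta}\le1+2Ke^{-2b}\le1+1/n$. Using (4) with $f=-\zeta$, we get
$$
\mathrm E\,(P_0+P_n)\zeta\le\frac{Cb^2\bar D}{\eta n}.\tag{7}
$$
Since $c_k\ge0$ and $|\ell-\min_k(c_k+\ell_k)|\le\ln K\le\eta T/2$, we also have
$$
|\ell-U|\le\eta U+\eta T+\zeta.\tag{8}
$$

**Step 4: losses above $T$.** We have $\ell\le LB$. If $LB\le T$, then (6) completes the proof. Otherwise fix $t\in[T,LB]$. Let $I$ contain each variable independently with probability $q=T/t$, independently of the sample. Put
$$
V'_k=q^{-1}\sum_{l\in I}v_{kl},\qquad U'=\min_k(c_k+V_k'),\qquad F=\{x:U'(x)>(1+7\eta)t\}.
$$

For fixed $x$, the difference $V_k'-V_k$ is a sum of independent centered terms bounded by $B/q$, with total variance at most $BV_k/q$. Chernoff's bound with parameter $\eta q/B$ shows that $|V_k'-V_k|>\eta V_k+\eta t$ has probability at most $2e^{-\eta^2T/B}$. Hence $|U'-U|\le\eta U+\eta t$ with probability at least $1-1/n$. When this holds and $\zeta(x)\le\eta t$, inequality (8) gives
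$$
\ell\le t\ \Rightarrow\ U\le(1+4\eta)t\ \Rightarrow\ x\notin F\ \Rightarrow\ U\le(1+10\eta)t\ \Rightarrow\ \ell\le(1+14\eta)t.\tag{9}
$$

The set $F$ is determined by $I$, by $I\cap S$, by the rounded frequencies of the variables in $I$ and, only when $I\cap S\ne\emptyset$, by $K$ and $\pi$. Indeed, when $I\cap S=\emptyset$, the $V'_k$ coincide and $\min_kc_k=0$. We may therefore give $F$ a weight
$$
w\le Cb\Big(1+K\sum_{l\in I\cap S}A_l+\sum_{l\in I\setminus S}A_l\Big),
$$
whose expectation is at most $Cb(1+\bar DT/t)$.

Apply (4) with $f=\mathbf 1_F$, $\lambda=\eta$ and $z=(1-\eta)P_0(F)$. Together with (9), this gives
$$
\mathrm E\big[(1-\eta)P_0(\ell>(1+14\eta)t)-P_n(\ell>t)\big]\le\mathrm E\,(P_0+P_n)(\zeta>\eta t)+\frac2n+\frac{Cb}{\eta n}\Big(1+\frac{\bar DT}t\Big).
$$
Integrate over $t\in[T,LB]$. By (7), and because $L\le\bar D$ and $\ln(LB/T)\le b$, the right side integrates to at most $Cb^4\bar D/(\eta^3n)$. On the left side, use
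$$
(1-\eta)\Big(\frac\ell{1+14\eta}-T\Big)_+\ge(\ell-T)_+-15\eta\,\ell\,\mathbf 1_{\ell>T}\ge(\ell-T)_+-30\eta\,\phi(-\ell).
$$
We obtain
$$
\mathrm E\,(P_0-P_n)(\ell-T)_+\le30\eta\,\mathrm E\,\mathrm{KL}(P_0,\widehat p)+\frac{Cb^4\bar D}{\eta^3n}.
$$
Adding (6) proves the second claim. ∎

## Appendix D. Proof of Theorem 2

In Case 2, we may suppose that the pairs are observed in order. Indeed, an estimator for unordered data yields one for ordered data with the same risk, by ordering its output at random.

Split $S$ into $S_1$, of size $\lfloor|S|/2\rfloor$, and its complement $S_2$. A *word* assigns one category to each variable of $S_1$; in Case 2, both members of the pair take that category. By assumption there are at least $K$ words. For each variable outside $S_1$, put $q_l=\lfloor A_l/2\rfloor$ and label $2q_l$ of its categories by $(i,\sigma)\in\{1,\dots,q_l\}\times\{-1,1\}$.

We prove two lower bounds, of orders $D_m/n$ and $d_m\Lambda_n(S)/n$. Together they imply the theorem.

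### D.1. The dimension term

Give the $K$ components equal weights and distinct deterministic words. Outside $S_1$, give category $(i,\sigma)$ the frequency $(1+\tau_l\sigma v)/(2q_l)$, where $v$ is a sign chosen as follows.

- For $l\in S_2$, there is one sign for each $(k,l,i)$, and $\tau_l^2=Kq_l/(8\nu n)$.
- For $l\notin S$, there is one sign for each $(l,i)$, and $\tau_l^2=q_l/(8\nu n)$.

There are at least $D_m/8$ signs. Changing one sign contributes between $\tau_l^2/q_l$ and $2\tau_l^2/q_l$ to the squared Hellinger distance $h_l^2$ between two frequency vectors. Since $\nu\sum_l\tau_l^2\le1$, the squared distance between the corresponding components lies between $\frac\nu2\sum_lh_l^2$ and $\nu\sum_lh_l^2$.

Different components have disjoint supports. Hence two sign vectors at Hamming distance $H$ give mixtures satisfying
$$
H/(16n)\le h^2\le H/(4n).
$$
For $H=1$, the laws of the $n$-samples are within total variation distance $1/2$. By Assouad's lemma (Tsybakov, 2009, Theorem 2.12), any estimator of the signs then has worst-case expected Hamming error at least $D_m/32$. Projecting $\widehat P$ onto this finite family at most doubles its Hellinger error. The minimax risk is therefore at least $2^{-11}D_m/n$.

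### D.2. The iterated logarithm

By D.1, we may assume that $\Lambda_n(S)$ exceeds a large absolute constant. Set
$$
T=e^{\Lambda_n(S)/3},\qquad g=T^{2/3},\qquad L'=\lfloor|S|/4\rfloor,\qquad M=L'\lfloor A/2\rfloor,\qquad\tau^2=T/(\nu L').
$$
Then $a_S/16\le M\le a_S$ and $M\ge L'\ge T^3/8$. All estimates below are uniform as $T\to\infty$.

**The components.** We use $2L'$ variables of $S_2$, and fix all other variables outside $S_1$. Let $\mu$ be the law under which the $2\nu L'$ draws of these variables are independent and uniform on the labels $(i,\sigma)$.

For an array $\varphi=(\varphi_{li})$ of $M$ angles, put $v_{2l-1,i}=\cos\varphi_{li}$ and $v_{2l,i}=\sin\varphi_{li}$. Let $f_\varphi$ be the product density with respect to $\mu$ in which a draw $(i,\sigma)$ of variable $l$ has the factor $1+\tau\sigma v_{l,i}$. Write
$$
\mu_\varphi=f_\varphi\,\mu,\qquad\varrho(\varphi,\psi)=\frac1M\sum_{l,i}\cos(\varphi_{li}-\psi_{li}).
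$$

For $|x|,|y|\le\tau$, $0\le s\le1$ and a uniform sign $\sigma$,
$$
\mathrm E\,(1+\sigma x)(1+\sigma y)^s=1+sxy-s(1-s)y^2/2+O(\tau^4).
$$
Since $L'\tau^4=o(1)$, it follows that
$$
\int f_\varphi f_\psi^s\,d\mu\le2\exp\big\{T[s\varrho(\varphi,\psi)-s(1-s)/2]\big\}.\tag{10}
$$
Under $\mu_\varphi$, the variable $\ln f_\varphi$ is a sum of independent terms, with total mean $T/2+o(1)$ and variance $O(T)$. The set $E_\varphi=\{\ln f_\varphi\ge T/2-g\}$ therefore satisfies $\mu_\varphi(E_\varphi)\ge1/2$. By Markov's inequality and (10),
$$
\mu(E_\psi)\le e^{g-T/2},\qquad\mu_\varphi(E_\psi)\le2\exp\big\{g-T[s(1-\varrho(\varphi,\psi))-s^2/2]\big\}.\tag{11}
$$

**The prior.** Define
$$
\omega=e^{4g-T/2},\qquad J=\min\{K-1,\lfloor1/\omega\rfloor\},\qquad G=\Big\lfloor\frac K{J+1}\Big\rfloor,\qquad w=\frac{M\ln T}{360\,gn}.
$$
Then $J\omega\le1$ and $GJ\ge K/4$. Choose distinct words $W_0,\dots,W_G$ such that $W_0$ and $W_1$ differ in only one variable.

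Let $\Phi=(\varphi^{t,j})_{t\le G,\,j\le J}$ consist of independent arrays of independent uniform angles. On the word $W_t$, for $1\le t\le G$, let $P_\Phi$ be the measure
$$
\frac w\omega\,\mu+w\sum_{j\le J}\mu_{\varphi^{t,j}}.
$$
The total mass used is at most $2Gw/\omega$, which is $o(1)$. If $J=K-1$, this holds because $G=1$ and $n/a_S\ge e^{T^3}-e$. Otherwise, it holds because $G/\omega\le K$ and $n\ge Ka_S$.

Add the remaining mass to the component $\mu$ attached to $W_1$. Adjust its frequencies at the one variable where $W_0$ and $W_1$ differ, so that its mass on $W_1$ remains $w/\omega$ and the rest falls outside $W_1,\dots,W_G$. There are $G(J+1)\le K$ components, so $P_\Phi\in\mathcal M_m$.

Let $I_N$ be the mutual information between $\Phi$ and $N$ observations. The Bayes risk with $N$ observations equals $I_{N+1}-I_N$ and is nonincreasing in $N$. With $N=360n$, the Bayes risk at sample size $n$ is therefore at least
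$$
(I_N-nI_1)/N.\tag{12}
$$

**Upper bound on $I_1$.** Compare $P_\Phi$ with the fixed law obtained by replacing each $\mu_{\varphi^{t,j}}$ by $\mu$. Write $f_j=f_{\varphi^{1,j}}$ and $u=\omega\sum_jf_j$. Using $(1+u)\ln(1+u)\le u+u\ln(1+u)$ and symmetry, we get
$$
I_1\le\frac{Gw}\omega\,\mathrm E\!\int(1+u)\ln(1+u)\,d\mu\le GJw\;\mathrm E\!\int f_1\Big[1+\ln(1+\omega f_1)+\omega\sum_{j\ge2}f_j\Big]d\mu .
$$
The middle term contributes at most $4g+O(\sqrt T)$. By (10) and Hoeffding's lemma, the last contributes at most $2e^{T^2/(2M)}=O(1)$. Hence
$$
nI_1\le6nGJwg=GJM\ln T/60.\tag{13}
$$

**Lower bound on $I_N$.** For an array $\psi$, consider the event $\mathcal A$ that at least $Nw/4$ of the $N$ observations carry the word $W_1$ and fall in $E_\psi$. Note that $Nw=M\ln T/g\to\infty$. If $\psi=\varphi^{1,1}$, the count is binomial with mean at least $Nw/2$, so $\mathcal A$ has probability at least $1/2$.

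Now let $\psi$ be uniform and independent of $\Phi$ and the sample. The variables $\varrho_j=\varrho(\varphi^{1,j},\psi)$ are independent. Put $\delta=\sqrt{8g/T}=\sqrt8\,T^{-1/6}$. For a uniform angle $\vartheta$, Markov's inequality gives
$$
\Pr(\varrho_j>1-\delta)\le\big(e\,\mathrm Ee^{-(1-\cos\vartheta)/\delta}\big)^M\le(C\sqrt\delta)^M .
$$
Since $J\le e^T$, the probability that some $\varrho_j$ exceeds $1-\delta$ is at most $T^{-M/13}$. By Hoeffding's inequality, the probability that at least $T$ of them exceed $g/T$ is at most
$$
\big(Je^{-Mg^2/(2T^2)}\big)^{\lceil T\rceil}\le e^{-MT^{1/3}/4}.
$$

Outside these two events, apply (11) with $s=1$ when $\varrho_j\le g/T$, and with $s=\delta$ otherwise. The probability that one observation carries $W_1$ and falls in $E_\psi$ is then at most
$$
w\big(e^{-3g}+2e^{-2g}+2Te^{-3g}\big)\le we^{-g}.
$$
Given such $\Phi$ and $\psi$, Chernoff's bound shows that $\mathcal A$ has probability at most $(4e^{1-g})^{Nw/4}\le T^{-M/5}$. In total, $\mathcal A$ has probability at most $T^{-M/14}$ when $\psi$ is independent of the sample.

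By data processing, the information between $\varphi^{1,1}$ and the sample is at least
$$
\tfrac12\cdot\frac{M\ln T}{14}-\ln2\ge\frac{M\ln T}{30}.
$$
The same bound holds for every $\varphi^{t,j}$. These arrays are independent, so $I_N\ge GJM\ln T/30$. By (12) and (13), the minimax risk is at least
$$
\frac{GJM\ln T}{60N}\ge c\,\frac{d_m\Lambda_n(S)}n.\qquad∎
$$
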